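\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\TT{\mathbb T}
\newcommand\cD{\mathcal D}
\newcommand\cM{\mathcal M}
\newcommand\ft{\mathfrak t}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\pro}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\St}{St}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\title{Compact quotients of Cahen-Wallach spaces:\\ obstructions beyond the trace condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent If a Cahen-Wallach space has a compact quotient, then a signed sum of its imaginary parameters $\mu_1,\dots,\mu_q$ vanishes. Kath and Olbrich proved the converse for spaces of imaginary type with integral parameters and $q\le4$, and asked about larger $q$. We show that the converse fails for every $q\ge5$. The parameters must satisfy further linear relations with bounded integral coefficients, and the number of these relations grows linearly with $q$. This order of growth is optimal.
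\end{abstract}

\tableofcontents

\section{Introduction}

A compact quotient of a Lorentzian symmetric space $X$ is a compact manifold $\Gamma\backslash X$, where $\Gamma$ is a discrete group of isometries acting properly and freely. Since the isotropy groups are non-compact, properness is a serious restriction. We study this restriction for the Cahen-Wallach spaces \cite{CW}. These are the spaces $X_{p,q}(\lambda,\mu)=(\RR^{p+q+2},g)$ with
$$g=2\,du\,dv+\sum_{j=1}^{p+q}dx_j^2+\Big(\sum_{j=1}^p\lambda_j^2x_j^2-\sum_{j=1}^q\mu_j^2x_{p+j}^2\Big)dv^2,$$
where $\lambda\in(\RR^*)^p$ and $\mu\in(\RR^*)^q$. A space with $p=0$ is said to be of imaginary type.

The main theorem of Kath and Olbrich \cite[Thm.~7.9]{KO} is a criterion for $X_{p,q}(\lambda,\mu)$ to have a compact quotient. It combines arithmetic conditions with a geometric one that is not explicit. In its basic form, the geometric condition concerns a vector $k$ of $q$ non-zero integers. This vector is called admissible if some real $q$-dimensional subspace of $\CC^q$ remains transversal to $\RR^q$ under all rotations $\diag(e^{itk_1},\dots,e^{itk_q})$. Admissible vectors satisfy the \emph{trace condition}: $\sum\pm k_j=0$ for some choice of signs. The following question is posed at the end of \cite[Subsection~6.1]{KO}.

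\medskip\noindent
{\bf Problem:} Is the trace condition the only obstruction to admissibility?
\medskip

Kath and Olbrich showed that this is so for $q\le4$ and, more generally, if at most four entries have odd multiplicity. They found further examples for $q=6$ and expressed the hope that there is no other obstruction. Later work treats compact plane waves \cite{HKMZ}, conformal transformations of Cahen-Wallach spaces \cite{LT}, symmetric spaces of other signatures \cite{Ma} and closed locally symmetric spacetimes \cite{Al}. As far as we know, the problem has remained open for each $q\ge5$.

We will show that the answer is negative for all $q\ge5$. Put
\begin{equation}\label{Es}
s(n):=1\quad(1\le n\le4),\qquad s(n):=\max\Big\{2,\Big\lceil\frac{n+6}{12}\Big\rceil\Big\}\quad(n\ge5).
\end{equation}
Our main result, Theorem~\ref{main}, applies to spaces of every type. It implies that if $X_{p,q}(\lambda,\mu)$ has a compact quotient, then $\mu$ satisfies at least $s(q)$ independent linear relations whose coefficients are integers bounded in terms of $q$ alone. For instance, if $q\ge5$ and $M$ is large, then
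$$X_{0,q}(1,M,\dots,M^{q-2},\,1+M+\dots+M^{q-2})$$
has no compact quotient. For $q=7$, every $M\ge10^5$ will do, see Example~\ref{Ex7}. For integral vectors whose small relations split into disjoint blocks, the theorem gives an explicit necessary and sufficient condition, see Corollary~\ref{blocks}.

There are consequences for the moduli spaces. Let $p\ne1$ and $q\ge2$, and consider the spaces for which both $\lambda$ and $\mu$ satisfy the trace condition. Among these, the spaces with compact quotients are dense if $q\le4$ and nowhere dense if $q\ge5$. The codimension of their closure lies between $s(q)-1$ and $\lceil q/4\rceil-1$, see Theorem~\ref{moduli}. This determines it exactly for $q\le8$ and up to a constant factor in general. We do not determine its exact value for $q\ge9$, nor the complete list of admissible vectors.

The proof starts from the observation in \cite[Lemma~6.2]{KO} that admissibility means positivity of a determinant along a one-parameter subgroup of a torus. In Section~\ref{S2} we pass to limits of such subgroups and obtain determinants that are non-negative on subtori. This step is in the spirit of Lawrence's finiteness theorem \cite{La} and of work on the lonely runner problem \cite{GK}. In Section~\ref{S3} we exclude subtori of codimension one in five variables. Here we use the factorisation of Rayleigh differences of determinantal polynomials, cf.~\cite{AV}. Section~\ref{S4} treats higher codimension by means of a Gauss map and the linear version of Kneser's theorem due to Mirandola and Z\'emor \cite{MZ}. In Section~\ref{S5} we return to compact quotients.

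\subsection*{Some conventions}
Throughout, $E$ is a finite set and $\TT^E:=(S^1)^E\subset\CC^E$. Products, quotients, exponentials and imaginary parts in $\CC^E$ are taken coordinatewise. For $a\in\ZZ^E$ we put $z^a:=\prod z_j^{a_j}$. For $J\subset E$ we denote the projection to the coordinates in $J$ by $\pro_J$ or by $z\mapsto z_J$.

A subtorus $T\subset\TT^E$ is a closed connected subgroup. We write $T=e^{i\ft}$ with $\ft\subset\RR^E$ its Lie algebra, and put $N(T):=\ft^\perp$. We regard $\TT^J$ as a subgroup of $\TT^E$ and denote the identity component of $T\cap\TT^J$ by $T_J$. It is viewed as a subtorus of $\TT^J$, so that $N(T_J)=\pro_JN(T)$.

References to \cite{KO} use the numbering of the arXiv version of January 2015.

\section{Admissible vectors and determinantal forms}\label{S2}
\subsection{Admissible vectors}

\begin{de}
A vector $\mu\in(\RR^*)^q$ is called admissible if there is a real $q$-dimensional subspace $V\subset\CC^q$ such that $e^{it\mu}V\cap\RR^q=\{0\}$ for all $t\in\RR$.
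\end{de}

For integral vectors this is the $\RR$-admissibility of \cite{KO}. The property does not depend on the order or on the signs of the entries. Taking direct sums of subspaces, we see that a concatenation of admissible vectors is admissible.

We will use the following results of \cite{KO}.
\begin{itemize}
\item[(K1)] (Prop.~4.8.) Suppose that $X_{p,q}(\lambda,\mu)$ has a compact quotient. Then there is a real $(p+q)$-dimensional subspace $V\subset\CC^p\oplus\CC^q$ such that $e^{tL}V\cap\RR^{p+q}=\{0\}$ for all $t$, and $V$ is invariant under a map $e^{t_0L}\varphi_0$ with $t_0\ne0$. Here $L$ acts on $\CC^p$ as a real linear map with eigenvalues $\pm\lambda_j$ and on $\CC^q$ as multiplication by $i\mu$, and $\varphi_0$ belongs to a compact group of linear maps commuting with $L$.
\item[(K2)] (Cor.~7.12.) Under the same assumption, $\lambda$ and $\mu$ both satisfy the trace condition.
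\item[(K3)] (Cor.~6.12.) A vector of at most four non-zero integers that satisfies the trace condition is admissible.
\item[(K4)] (Thm.~6.6, Example~7.14.) Let $k\in\ZZ^q$ be admissible. Let $\nu_1,\dots,\nu_p$, $p\ge0$, be the roots of a monic integral polynomial with constant term $\pm1$ and without roots on $S^1$. Then $X_{p,q}((\log|\nu_j|)_j,\,2\pi k)$ has a compact quotient.
\end{itemize}

\begin{lm}\label{Ladm}
If $X_{p,q}(\lambda,\mu)$ has a compact quotient, then $\mu$ is admissible.
\end{lm}
\begin{proof}
We argue as in the proof of \cite[Thm.~7.9]{KO}. Take $V$ as in (K1). The eigenvalues of $e^{t_0L}\varphi_0$ have modulus one on $\CC^q$ and modulus different from one on $\CC^p$. Hence $V=(V\cap\CC^p)\oplus(V\cap\CC^q)$. Both summands meet $\RR^{p+q}$ trivially, so their dimensions are at most $p$ and $q$. Thus $\dim(V\cap\CC^q)=q$, and this subspace has the required property.
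\end{proof}

\subsection{Determinantal forms}

\begin{de}
A determinantal form on $\CC^E$ is a function
$$f(z)=\det\big(a_j(z_j)\big)_{j\in E}\,,$$
where the columns are given by real linear maps $a_j:\CC\to\RR^E$. We denote the set of these forms by $\cD_E$.
\end{de}

Such a form is real multilinear. On $\TT^E$ it has an expansion
\begin{equation}\label{Efour}
f(z)=\sum_{\kappa\in\{1,-1\}^E}d_\kappa z^\kappa,\qquad d_{-\kappa}=\overline{d_\kappa}.
\end{equation}
We use the norm $\|f\|:=\max_{\TT^E}|f|$.

The set $\cD_E$ is stable under multiplication by real numbers and under real linear substitutions in each variable. In particular, it is stable under translations of $\TT^E$ and under the angular derivatives
$$\partial_jf(z):=f(\dots,iz_j,\dots).$$
A determinant with additional constant columns is also a determinantal form. Indeed, it is zero if these columns are dependent, and otherwise we pass to the quotient by their span. Hence fixing some variables of a determinantal form gives a determinantal form in the others.

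Let $V=C\RR^q$ for a complex $q\times q$ matrix $C$ whose columns are independent over $\RR$, and let $z\in\TT^q$. Then $zV\cap\RR^q=\{0\}$ if and only if $\det\Im(\diag(z)C)\ne0$. The $j$-th row of this matrix is real linear in $z_j$. Therefore, for $E=\{1,\dots,q\}$,
\begin{equation}\label{Epos}
\mu\text{ admissible}\ \Longrightarrow\ \text{some }f\in\cD_E\text{ satisfies }f(e^{it\mu})>0\text{ for all }t\in\RR.
\end{equation}

The next lemma provides the zeros on which all our obstructions rest.

\begin{lm}\label{Lzero}
Let $f\in\cD_E$ and let $J\subset E$ satisfy $2|J|<|E|$. Then there is a point $w\in\TT^{E\setminus J}$ such that $f(z_J,w)=0$ for all $z_J\in\CC^J$.
\end{lm}
\begin{proof}
There is a functional $\varphi\ne0$ on $\RR^E$ that vanishes on $a_j(\CC)$ for all $j\in J$. For $l\notin J$ choose $w_l\in S^1$ with $\varphi(a_l(w_l))=0$. Then $\varphi$ annihilates all columns.
\end{proof}

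The following is a real version of a theorem of Lin and Sturmfels \cite[Thm.~1]{LS}. We give a short proof based on the familiar balancing of a matrix by diagonal conjugation.

\begin{lm}\label{Lclosed}
The set $\cD_E$ is closed in the space of multilinear forms.
\end{lm}
\begin{proof}
Let $f_m\in\cD_E$ converge to $f\ne0$. After a translation and rescalings, we may assume $f_m(1)=f(1)=1$. Writing $z=x+iy$, we then have
$$f_m(z)=\det(\diag(x)+B_m\diag(y))$$
for a real matrix $B_m$. The coefficients of $f_m$ are the principal minors of $B_m$. Choose $B_m$ of least Euclidean norm among the real matrices with these principal minors. Conjugation by positive diagonal matrices preserves principal minors. So minimality implies that the $j$-th row and the $j$-th column of $B_m$ have the same norm for each $j$.

It suffices to show that $(B_m)$ is bounded. Otherwise a subsequence of $B_m/\|B_m\|$ converges to a matrix $B\ne0$ all of whose principal minors of positive size vanish. Its rows and columns still have matching norms. Consider the directed graph with an edge $j\to l$ whenever $B_{jl}\ne0$. Every vertex with an incoming edge has an outgoing one, so there is a directed cycle, possibly a loop. A shortest cycle has no chords. The principal minor on its vertices is therefore, up to sign, the product of the entries along the cycle. This product is non-zero, a contradiction.
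\end{proof}

\subsection{Passage to subtori}

\begin{de}
A subtorus $T\subset\TT^E$ is called semipositive if there is a form $0\ne f\in\cD_E$ with $f\ge0$ on $T$. We allow $f$ to vanish identically on $T$.
\end{de}

\begin{pr}\label{Plimit}
Let $(\mu^m)_{m\in\NN}$ be a sequence of admissible vectors in $\RR^E$. After passing to a subsequence, there is a subtorus $T\subset\TT^E$ such that $\mu^m\in\ft$ for all $m$ and such that $T_J\subset\TT^J$ is semipositive for every non-empty $J\subset E$.
\end{pr}
\begin{proof}
Put $\Lambda_m:=\{a\in\ZZ^E\mid\langle a,\mu^m\rangle=0\}$. By a diagonal argument, we may assume that the indicator functions of the $\Lambda_m$ converge pointwise. The limit is the indicator function of a subgroup $\Lambda$ with $\ZZ^E/\Lambda$ torsion-free. Let $T$ be the subtorus defined by $z^a=1$, $a\in\Lambda$. Since $\Lambda$ is finitely generated, $\Lambda\subset\Lambda_m$ for large $m$. So we may assume $\mu^m\in\ft$ for all $m$.

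Let $\nu_m$ be the Haar probability measure on the closure of $\{e^{it\mu^m}\mid t\in\RR\}$. Its Fourier transform is the indicator function of $\Lambda_m$. Hence $\nu_m$ converges weakly to the Haar probability measure $\nu$ of $T$. Choose $f_m$ as in (\ref{Epos}) with $\max_T|f_m|=1$. The restrictions $f_m|_T$ lie in a finite-dimensional space, so we may assume that they converge uniformly to a function $g\ne0$. For every continuous $\chi\ge0$ on $T$ we get
$$\int\chi g\,d\nu=\lim\int\chi f_m\,d\nu_m\ge0.$$
Thus $g\ge0$. Fix $w\in T$ with $g(w)>0$.

Given $J$, define $h_m\in\cD_J$ by $h_m(z):=f_m(w_Jz,w_{E\setminus J})$. On $T_J$ these forms converge to a non-negative function. Their norms are eventually bounded away from zero because $h_m(1)\to g(w)$. Hence any limit point of $h_m/\|h_m\|$ is non-negative on $T_J$. It has norm one, and it belongs to $\cD_J$ by Lemma~\ref{Lclosed}.
\end{proof}

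\section{Subtori of codimension one}\label{S3}
\subsection{Preliminaries}

For $\zeta\in S^1$ we put $Z_E(\zeta):=\{z\in\TT^E\mid\prod z_j=\zeta\}$.

\begin{lm}\label{Llevel}
If $|E|\ge3$, then no non-zero $f\in\cD_E$ vanishes identically on $Z_E(\zeta)$.
\end{lm}
\begin{proof}
We may assume $\zeta=1$. The characters $z^\kappa$ in (\ref{Efour}) have distinct restrictions to $Z_E(1)$, except that $\kappa=\pm(1,\dots,1)$ both give the trivial one. So a multilinear form vanishing on $Z_E(1)$ is a real multiple of $\Im\prod z_j$. By Lemma~\ref{Lzero} with $|J|=1$, the latter form is not determinantal.
\end{proof}

Let $f$ be a multilinear form and $j\ne l$. Regard $f$ as a bilinear form in $z_j,z_l$, and let $\Delta_{jl}f$ be the determinant of its matrix in the basis $1,i$. This is a polynomial in the remaining variables. It does not change if $z_j$ or $z_l$ is rotated. Up to sign and dehomogenisation it is the Rayleigh difference of $f$. The next lemma is known, cf.~\cite{AV}. Note that the irreducible factors of a non-zero multilinear form over $\RR$ are multilinear forms in disjoint sets of variables.

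\begin{lm}\label{Lray}
\begin{itemize}
\item[(a)] If $f\in\cD_E$, then $\Delta_{jl}f$ is a product of two elements of $\cD_{E\setminus\{j,l\}}$.
\item[(b)] If $f\ne0$ is multilinear, then $\Delta_{jl}f=0$ if and only if $z_j$ and $z_l$ occur in different irreducible factors of $f$.
\end{itemize}
\end{lm}
\begin{proof}
Let $[\alpha,\beta]$ denote the determinant defining $f$ with the columns $j,l$ replaced by $\alpha,\beta$. The three-term Pl\"ucker relation gives
$$\Delta_{jl}f=[a_j(1),a_j(i)]\cdot[a_l(1),a_l(i)],$$
which proves (a).

If $z_j,z_l$ occur in different factors, then the bilinear form has rank at most one. Suppose that they occur in the same irreducible factor $h$ and that $\Delta_{jl}f=0$. Then $\Delta_{jl}h=0$. With $z=x+iy$ we have
$$h\,\frac{\partial^2h}{\partial x_j\partial x_l}-\frac{\partial h}{\partial x_j}\frac{\partial h}{\partial x_l}=y_jy_l\,\Delta_{jl}h=0.$$
So $h$ divides one of the two first derivatives, which must then vanish for reasons of degree. Thus $y_j$ or $y_l$ is a proper divisor of $h$, a contradiction.
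\end{proof}

\begin{lm}\label{Lthree}
Let $E=\{1,2,3\}$ and let $g\in\cD_E$ be non-negative on $Z_E(\zeta)$. Then there is a point $w\in Z_E(\zeta)$ such that, whenever $\{j,l,r\}=E$, the quadratic form $\Delta_{jl}g$ is a real multiple of $\big(\Im(z_r\bar w_r)\big)^2$.
\end{lm}
\begin{proof}
By Lemma~\ref{Lzero} there are $w_2,w_3\in S^1$ with $g(\cdot,w_2,w_3)=0$. Put $w_1:=\zeta\bar w_2\bar w_3$. Then $g(w)=0$, so $w$ is a minimum of $g$ on $Z_E(\zeta)$. Hence $\partial_1g(w)=\partial_2g(w)=\partial_3g(w)$. The first of these numbers is zero, so all are. In the coordinates $z_j=w_j(x_j+iy_j)$ this means that
$$g=\alpha_1x_1y_2y_3+\alpha_2y_1x_2y_3+\alpha_3y_1y_2x_3+\beta y_1y_2y_3.$$
Consequently, $\Delta_{jl}g=-\alpha_j\alpha_l\,y_r^2$.
\end{proof}

\subsection{Five variables}

\begin{pr}\label{Pfive}
Let $E=\{1,\dots,5\}$. Let $T\subset\TT^E$ be a subtorus such that $N(T)$ is spanned by a single vector without zero entries. Then $T$ is not semipositive.
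\end{pr}
\begin{proof}
Suppose that $0\ne f\in\cD_E$ is non-negative on $T$.

\medskip\noindent{\sl Step 1: Reduction to $T=Z_E(1)$.} If $f|_T\ne0$, then $f$ has positive mean on $T$, so $N(T)$ contains a sign vector $\kappa$ by (\ref{Efour}). If $f|_T=0$, then two characters in (\ref{Efour}) agree on $T$. So $N(T)$ contains a non-zero vector $(\kappa-\kappa')/2$. It has no zero entries and is therefore a sign vector. In both cases, conjugating some of the variables gives $T=Z_E(1)$.

\medskip\noindent{\sl Step 2: The form $f$ is irreducible.} Otherwise $f=f_1(z_S)f_2(z_{E\setminus S})$ with $3\le|S|\le4$. Fixing the variables outside $S$ shows that $f_1\in\cD_S$. The mean of $f_1$ on $Z_S(\zeta)$ is a continuous odd function of $\zeta$, so it vanishes at some $\zeta_0$. By Lemma~\ref{Llevel}, $f_1$ takes both signs on $Z_S(\zeta_0)$. Hence it does so on $Z_S(\zeta)$ for all $\zeta$ in an open neighbourhood $U$ of $\zeta_0$. The non-empty open set $\{z'\in\TT^{E\setminus S}\mid\prod\bar z'_l\in U\}$ contains a point where $f_2\ne0$. Thus $f$ takes both signs on $T$, a contradiction.

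\medskip
By Lemma~\ref{Lray}, for each pair $P=\{j,l\}$ the polynomial $\Delta_{jl}f$ is a product of two non-zero determinantal forms in the three variables outside $P$. Let $A_P$ be one of them. The next two steps hold for every such choice.

\medskip\noindent{\sl Step 3: For each ordered pair $(a,b)$ of distinct indices, there is a decomposition $E=P\cup\{r,a,b\}$ such that}
\begin{equation}\label{EAP}
A_P=\Im(\omega z_rz_a)\,\ell(z_b),
\end{equation}
{\sl where $\omega\in\CC\setminus\{0\}$ and $\ell\ne0$ is a real linear form.}

We may assume $(a,b)=(4,5)$. For $r=1,2,3$ write
$$A_{\{1,2,3\}\setminus\{r\}}=\Im\big(z_r\,\overline{g_r(z_4,z_5)}\big),$$
where $g_r\ne0$ is real bilinear with values in $\CC$. For $(z_4,z_5)$ in a dense subset of $\TT^2$, none of $\Delta_{23}f$, $\Delta_{13}f$, $\Delta_{12}f$ vanishes identically in its remaining variable. For such a point apply Lemma~\ref{Lthree} to $f(\cdot,z_4,z_5)$ and $\zeta=\bar z_4\bar z_5$. The non-zero linear form $\Im(z_r\bar g_r)$ divides $(\Im(z_r\bar w_r))^2$, so $g_r(z_4,z_5)\in\RR w_r$. Since $w_1w_2w_3z_4z_5=1$, the product $g_1g_2g_3z_4z_5$ is real. By continuity and homogeneity,
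$$g_1g_2g_3\,z_4z_5=\bar g_1\bar g_2\bar g_3\,\bar z_4\bar z_5$$
holds in the polynomial ring $\CC[z_4,\bar z_4,z_5,\bar z_5]$. The prime element $\bar z_4$ must divide some $g_r$. For $P=\{1,2,3\}\setminus\{r\}$ this gives
$$A_P=\Im\big(z_rz_4\,m(z_5)\big)$$
with a non-zero real linear map $m:\CC\to\CC$. Lemma~\ref{Lzero}, applied to $A_P$ and $J=\{r\}$, shows that $m$ has a kernel. Hence $m=\omega\ell$, which is (\ref{EAP}).

\medskip\noindent{\sl Step 4: For each $b$ there are exactly two pairs $P$ such that $A_P$ is divisible by a real linear form in $z_b$, and these two pairs are disjoint.}

To each of the twenty ordered pairs $(a,b)$ assign a pair $P(a,b)$ as in Step~3. The form $\Im(\omega z_rz_a)$ is irreducible. So in (\ref{EAP}) the pair $P$ determines $b$ and leaves only two possibilities for $a$. Each pair $P$ is thus assigned at most twice. There are ten pairs, so each is assigned exactly twice. In particular, every $A_P$ has the form (\ref{EAP}), and then $P=P(a,b)=P(r,b)$. For fixed $b$, the sets $\{r,a\}$ arising in this way are therefore the fibres of the map $a\mapsto P(a,b)$. They partition the four-element set $E\setminus\{b\}$. The pairs in question are their complements in this set, which proves the assertion.

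\medskip\noindent{\sl Step 5: Conclusion.} Take $P=\{j,l\}$, $a$, $b$ and $\ell$ as in (\ref{EAP}). Let $f'$ arise from $f$ by setting $z_b$ equal to a zero of $\ell$ on $S^1$. Then $\Delta_{jl}f'=0$. If $f'\ne0$, then $z_j$ and $z_l$ occur in different irreducible factors of $f'$. One of them, say $z_j$, is not in the same factor as $z_a$, so $\Delta_{aj}f'=0$. If $f'=0$, this holds trivially. Hence $\ell(z_b)$ divides $\Delta_{aj}f$, and so it divides one of its two factors. Choose this factor as $A_{\{a,j\}}$ and keep all other choices. Then $A_{\{a,j\}}$ and $A_{\{j,l\}}$ are both divisible by $\ell(z_b)$. The two pairs are distinct and not disjoint, which contradicts Step~4.
\end{proof}

\subsection{An explicit example}

With seven variables, Lemma~\ref{Lzero} alone gives a contradiction, and the argument can be made quantitative. This subsection is not needed later.

\begin{ex}\label{Ex7}
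We claim that $\mu=(1,M,\dots,M^5,-(1+M+\dots+M^5))$ is not admissible if $M\ge10^5$. Let $E=\{1,\dots,7\}$ and suppose that $f$ is as in (\ref{Epos}), with $\|f\|=1$.

Let $e^{i\theta}$ be a minimum of $f$ on $Z_E(1)$. Put $t_1:=\theta_1$. For $j=1,\dots,5$ choose $t_{j+1}$ with $|t_{j+1}-t_j|\le\pi M^{-j}$ and $M^jt_{j+1}\equiv\theta_{j+1}$ modulo $2\pi$. Set $\xi_j:=M^{j-1}(t_6-t_j)$ for $j\le6$ and $\xi_7:=-(\xi_1+\dots+\xi_6)$. Then
$$e^{i(\theta+\xi)}=e^{it_6\mu},\qquad \sum|\xi_j|\le\frac{10\pi}{M-1}.$$
The derivative of $f$ at $e^{i\theta}$ in the direction $\xi$ vanishes, and $|\partial_j\partial_lf|\le1$ on $\TT^E$. By Taylor's formula, $f\ge-\eps$ on $Z_E(1)$, where $\eps:=5\cdot10^{-8}$.

Write
$$f=\Re\big(d_0z_1z_2z_3+d_1\bar z_1z_2z_3+d_2z_1\bar z_2z_3+d_3z_1z_2\bar z_3\big),$$
where the $d_j$ depend on $(z_4,\dots,z_7)\in\TT^4$. Put $\zeta:=\bar z_4\cdots\bar z_7$ and $h:=d_0\zeta$. On $Z_E(1)$ we have $f=\Re h+\sum_{j=1}^3\Re(d_j\zeta\bar z_j^2)$. Averaging over the circle on which $z_j$ and $z_4,\dots,z_7$ are fixed, we get
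$$|d_j|\le\Re h+\eps,\qquad j=1,2,3.$$
Lemma~\ref{Lzero}, applied in the first three variables with $J=\{1\}$, gives $w_2,w_3\in S^1$ with $d_0w_2w_3+\bar d_1\bar w_2\bar w_3+d_2\bar w_2w_3+d_3w_2\bar w_3=0$. Thus $|h|\le|d_1|+|d_2|+|d_3|$. For $\tilde h:=h+\frac32\eps$ we obtain
$$|\tilde h|\le3\,\Re\tilde h,\qquad 1=\|f\|\le6\max|\tilde h|.$$
As a function of a single variable $z_l$, $\tilde h$ has the form $\alpha+\beta\bar z_l^2$. This circle lies in the sector given by the first inequality, so $|\beta|\le\frac{\sqrt8}3|\alpha|$. Changing one variable therefore increases $|\tilde h|$ by a factor of at most $(3+\sqrt8)^2<34$. By Lemma~\ref{Lzero} with $J=\{1,2,3\}$, the function $h$ has a zero on $\TT^4$. Hence $1\le6\cdot34^4\cdot\frac32\eps<0.61$, which is absurd.
\end{ex}

\section{Subtori of higher codimension}\label{S4}
\subsection{From positivity to vanishing}

\begin{lm}\label{Lvan}
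Let $T\subset\TT^E$ be semipositive. Let $J\subset E$ be non-empty with $2|J|<|E|$ and $\dim\pro_JN(T)=\dim N(T)$. Then some non-zero element of $\cD_J$ vanishes identically on $T_J$.
\end{lm}
\begin{proof}
Let $0\ne f\in\cD_E$ be non-negative on $T$. No non-zero element of $N(T)$ is supported in $E\setminus J$, so $T$ projects onto $\TT^{E\setminus J}$. Translating $f$ by an element of $T$, we may assume that Lemma~\ref{Lzero} holds with $w=1$. Expand $f$ in the variables $z_l=x_l+iy_l$, $l\notin J$:
$$f=\sum_{B\subset E\setminus J}g_B(z_J)\prod_{l\in B}y_l\prod_{l\notin J\cup B}x_l.$$
Then $g_B\in\cD_J$ and $g_\emptyset=0$. Choose $B\ne\emptyset$ minimal with $g_B\ne0$. Let $z\in T_J$, and let $\xi\in\ft$ be supported in $J\cup B$. Then
$$0\le f(ze^{it\xi})=g_B(ze^{it\xi_J})\prod_{l\in B}\sin(t\xi_l).$$
Dividing by $t^{|B|}$ and letting $t\searrow0$ gives $g_B(z)\prod_{l\in B}\xi_l\ge0$. Since $\xi_B\in\RR^B$ can be prescribed arbitrarily, $g_B(z)=0$.
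\end{proof}

\subsection{Forms that vanish on a subtorus}

We regard $\CC^S$ as a real algebra. For real subspaces $W,W'$ let $WW'$ be the real span of all products, and put $\St(W):=\{x\in\CC^S\mid xW\subset W\}$. Mirandola and Z\'emor \cite[Thm.~3.3]{MZ} proved that
\begin{equation}\label{EKneser}
\dim WW'\ge\dim W+\dim W'-\dim\St(WW')
\end{equation}
holds for non-zero subspaces of the algebra $F^n$ over any field $F$. Products and stabilisers commute with extension of scalars, and $\CC^S\otimes_\RR\CC\cong\CC^{2|S|}$. So (\ref{EKneser}) also holds for non-zero real subspaces of $\CC^S$. All dimensions below are real.

\begin{lm}\label{LKneser}
Let $S\ne\emptyset$, $\gamma\in(\RR^*)^S$ and $\psi(x):=\Im\sum\gamma_jx_j$. Let $W\subset\CC^S$ be a real subspace with $1\in W$ and $\psi(W^3)=0$. Then $2|S|\ge3\dim\Im W+1$.
\end{lm}
\begin{proof}
The algebra $K:=\St(W^2)$ is reduced, so it is a product of fields $K_r$, each isomorphic to $\RR$ or $\CC$. The unit $e_r$ of $K_r$ is the indicator function of a set $S_r$, and these sets partition $S$. Put $W_r:=K_rW\subset\CC^{S_r}$. Then $W_r^2=e_rW^2$, and the stabiliser of this space in $\CC^{S_r}$ is $K_r$. By (\ref{EKneser}), $\dim W_r^2\ge2\dim W_r-2$.

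The bilinear form $\psi(xy)$ is non-degenerate on $\CC^{S_r}$. The spaces $W_r$ and $W_r^2$ are orthogonal with respect to it, since $W_r^3=K_rW^2W\subset W^3$. Moreover, $W_r$ contains the real vector $e_r$, so $\dim\Im W_r\le\dim W_r-1$. We obtain
$$2|S_r|\ge\dim W_r+\dim W_r^2\ge3\dim W_r-2\ge3\dim\Im W_r+1.$$
Now sum over $r$ and use $W\subset\bigoplus W_r$.
\end{proof}

\begin{pr}\label{Pvan}
Suppose that $0\ne f\in\cD_E$ vanishes identically on a subtorus $T\subset\TT^E$. Then there is a non-empty subset $S\subset E$ such that
$$|S|\le6e-4,\qquad\text{where }e:=\dim\big(N(T)\cap\RR^S\big).$$
\end{pr}
\begin{proof}
Since $f$ is real analytic, not all of its iterated angular derivatives vanish on $T$. Replacing $f$ by one of these derivatives, we may assume that $f|_T=0$ while the gradient $\gamma:=(\partial_jf)_{j\in E}$ does not vanish identically on $T$. Let $S$ be the set of $j$ with $\gamma_j|_T\ne0$. Then $\gamma$ maps $T$ into $N(T)\cap\RR^S$. In particular, $e\ge1$.

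At points of $T$ where $\gamma\ne0$, the matrix $(a_j(z_j))_j$ has corank one. Choose a non-empty connected open set $\Omega\subset T$ on which all $\gamma_j$, $j\in S$, and some fixed entry of the adjugate matrix have no zeros. On $\Omega$ the adjugate is the product of a real column vector $u(z)$ and a real row vector $\varphi(z)$, both analytic in $z$. Put $\rho_j(z):=\varphi(z)a_j(iz_j)$. Then
$$\sum_ju_j(z)a_j(z_j)=0,\qquad\varphi(z)a_j(z_j)=0,\qquad\gamma_j=u_j\rho_j.$$
The second equation shows that $\varphi(z)a_j(\zeta)=\rho_j(z)\Im(\zeta\bar z_j)$ for all $\zeta\in\CC$. Applying $\varphi(z)$ to the first equation at another point $z'\in\Omega$, we get
$$\sum_{j\in E}u_j(z')\rho_j(z)\Im(z'_j\bar z_j)=0.$$
For $j\notin S$ one of the analytic functions $u_j,\rho_j$ vanishes identically, so these indices do not contribute. For $j\in S$ put $v_j(z):=\rho_j(z)z_j\ne0$. The identity becomes
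\begin{equation}\label{Ebil}
\Im\sum_{j\in S}\gamma_j(z')\frac{v_j(z)}{v_j(z')}=0\qquad\text{for all }z,z'\in\Omega.
\end{equation}

We now restrict to a fibre of the Gauss map. Since $\dim\pro_S\ft=|S|-e$, there is a submanifold $\Omega'\subset\Omega$ of dimension $|S|-e$ on which $\pro_S$ is an immersion. The map $z\mapsto\RR\gamma(z)$ sends $\Omega'$ to a projective space of dimension $e-1$. Near a point $z^0$ where it has maximal rank, its fibre through $z^0$ is a submanifold $Y$ with
\begin{equation}\label{EY}
\dim Y\ge|S|-2e+1.
\end{equation}
Let $\psi(x):=\Im\sum_{j\in S}\gamma_j(z^0)x_j$. After shrinking $Y$, write $v(z)=v(z^0)e^{\eta(z)}$ with a smooth map $\eta:Y\to\CC^S$, $\eta(z^0)=0$. By (\ref{Ebil}),
$$\psi\big(e^{\eta(z)-\eta(z')}\big)=0\qquad\text{for all }z,z'\in Y.$$
Denote the partial derivatives of $\eta$ at $z^0$ in local coordinates on $Y$ by $\eta_\alpha$, $\eta_{\alpha\beta}$. We differentiate the last identity at $z=z'=z^0$. One derivative in $z$ gives $\psi(\eta_\alpha)=0$. One derivative in each variable gives $\psi(\eta_\alpha\eta_\beta)=0$. Two derivatives in one variable and one in the other give
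$$\psi\big((\eta_\alpha\eta_\beta+\eta_{\alpha\beta})\eta_\delta\big)=0,\qquad\psi\big((\eta_\alpha\eta_\beta-\eta_{\alpha\beta})\eta_\delta\big)=0,$$
hence $\psi(\eta_\alpha\eta_\beta\eta_\delta)=0$. Also $\psi(1)=0$. Thus the real span $W$ of $1$ and the vectors $\eta_\alpha$ satisfies $\psi(W^3)=0$.

Finally, $z_S=z^0_Se^{i\Im\eta(z)}$ on $Y$, and $\pro_S$ is an immersion on $Y$. Therefore $\dim\Im W=\dim Y$. Lemma~\ref{LKneser} and (\ref{EY}) give $2|S|\ge3(|S|-2e+1)+1$, which is the assertion.
\end{proof}

\subsection{The codimension of semipositive subtori}

We need the matroid union theorem of Edmonds and Nash-Williams, see \cite[Chapter~42]{Sch}. If $c$ is the rank function of a matroid on a set $I$, then the largest cardinality of a union of $m$ independent sets equals
\begin{equation}\label{Eunion}
\min_{A\subset I}\big(|I\setminus A|+m\,c(A)\big).
\end{equation}

\begin{pr}\label{Pcodim}
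Let $T\subset\TT^E$ be a subtorus such that $T_J$ is semipositive for all non-empty $J\subset E$. Then $\dim\pro_JN(T)\ge s(|J|)$ for all these $J$, where $s$ is given by {\rm(\ref{Es})}.
\end{pr}
\begin{proof}
Put $c(J):=\dim\pro_JN(T)$. This is the rank function of the matroid formed by the coordinate functionals on $N(T)$. A non-zero linear form takes both signs on $S^1$, so $c(\{j\})=1$ for all $j$. If $|J|=5$ and $c(J)=1$, then $N(T_J)$ is therefore spanned by a vector without zero entries, contrary to Proposition~\ref{Pfive}. By monotonicity, $c(J)\ge1$ for $J\ne\emptyset$ and $c(J)\ge2$ for $|J|\ge5$.

It remains to prove $|J|\le12c(J)-6$. Suppose that $I$ is a minimal non-empty set violating this inequality, and put $r:=c(I)\ge1$. Then $|I|\ge12r-5\ge6r$. For a non-empty proper subset $A\subset I$, minimality gives
$$|I\setminus A|+6c(A)\ge12r-5-(12c(A)-6)+6c(A)\ge6r.$$
So the minimum (\ref{Eunion}) for $m=6$ equals $6r$. Hence $I$ contains a set $J$ of cardinality $6r-3$ that is a union of six independent sets. Thus $|A|\le6c(A)$ for all $A\subset J$. In particular, $c(J)=r$.

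Since $2|J|<|I|$, Lemma~\ref{Lvan} applies to $T_I$ and shows that a non-zero element of $\cD_J$ vanishes on $T_J$. By Proposition~\ref{Pvan} there is a subset $S\subset J$ with $|S|\le6e-4$, where
$$e=\dim\big(N(T_J)\cap\RR^S\big)=r-c(J\setminus S).$$
On the other hand, $|S|=|J|-|J\setminus S|\ge6r-3-6c(J\setminus S)=6e-3$. This is a contradiction.
\end{proof}

\section{Compact quotients}\label{S5}
\subsection{The main theorem}

For $\mu\in\RR^q$ and $H\in\NN$ we consider the span of the small relations of $\mu$,
$$N_H(\mu):=\operatorname{span}_\RR\{a\in\ZZ^q\mid\langle a,\mu\rangle=0,\ |a_j|\le H\text{ for all }j\}.$$

\begin{theo}\label{main}
For every $q\in\NN$ there is a number $H=H(q)\in\NN$ with the following property. Suppose that $X_{p,q}(\lambda,\mu)$ has a compact quotient for some $p$ and $\lambda$ or, more generally, that $\mu$ is admissible. Then
$$\dim\pro_JN_H(\mu)\ge s(|J|)\qquad\text{for all non-empty }J\subset\{1,\dots,q\}.$$
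In particular, $\dim N_H(\mu)\ge(q+6)/12$, and $\dim N_H(\mu)\ge2$ if $q\ge5$.
\end{theo}
\begin{proof}
By Lemma~\ref{Ladm} it suffices to consider admissible vectors. If the assertion fails, then for each $m\in\NN$ there is an admissible $\mu^m$ that violates the conclusion with $H=m$. Choose a subsequence and a subtorus $T$ as in Proposition~\ref{Plimit}. The space $N(T)$ has a basis of integral vectors, and these are orthogonal to every $\mu^m$ in the subsequence. Hence $N(T)\subset N_m(\mu^m)$ for all large $m$ in the subsequence. By Proposition~\ref{Pcodim}, these $\mu^m$ do satisfy the conclusion with $H=m$, a contradiction.
\end{proof}

From now on $H=H(q)$ is as in the theorem. We first answer the problem stated in the introduction.

\begin{co}\label{counter}
Let $q\ge5$, let $M>2H$ be an integer and let $\kappa_1,\dots,\kappa_{q-1}\in\{1,-1\}$. Then
$$k=\Big(1,M,\dots,M^{q-2},\ \sum_{j=1}^{q-1}\kappa_jM^{j-1}\Big)$$
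satisfies the trace condition but is not admissible. None of the spaces $X_{p,q}(\lambda,k)$ has a compact quotient.
\end{co}
\begin{proof}
A relation $\langle a,k\rangle=0$ reads $\sum_{j<q}(a_j+\kappa_ja_q)M^{j-1}=0$. If $a\in\ZZ^q$ and all $|a_j|\le H$, then the coefficients in this sum have modulus less than $M$, so they all vanish. Thus $\dim N_H(k)=1$, and Theorem~\ref{main} applies.
\end{proof}

Together with (K3), this shows that the trace condition characterises the admissible vectors of $q$ non-zero integers if and only if $q\le4$.

\begin{re}
For quotients by groups of transvections, \cite[Subsection~8.2]{KO} uses $\CC$-admissibility, where $q$ is even and $V$ has to be a complex subspace. It is asked there whether an integral vector is $\CC$-admissible as soon as its entries can be split into two halves of equal size and equal sum. This is true for $q\le4$. Choosing exactly $q/2$ of the signs $\kappa_j$ positive in Corollary~\ref{counter}, we see that it is false for every even $q\ge6$.
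\end{re}

For the following class of parameters we obtain a complete criterion.

\begin{co}\label{blocks}
Let $k$ be a vector of $q$ non-zero integers such that $N_H(k)$ has a basis of vectors with pairwise disjoint supports $J_1,\dots,J_r$. Then $X_{0,q}(k)$ has a compact quotient if and only if these supports cover $\{1,\dots,q\}$, each has at most four elements, and each $k_{J_l}$ satisfies the trace condition.
\end{co}
\begin{proof}
If there is a compact quotient, then $N_H(k)$ contains a sign vector by (K2). So the supports cover $\{1,\dots,q\}$, and the $l$-th basis vector is proportional to the restriction of this sign vector to $J_l$. This gives the trace condition for $k_{J_l}$. Since $\dim\pro_{J_l}N_H(k)=1$, Theorem~\ref{main} yields $|J_l|\le4$. Conversely, under the stated conditions each $k_{J_l}$ is admissible by (K3). Hence so is $k$. Since $X_{0,q}(k)\cong X_{0,q}(2\pi k)$, the assertion follows from (K4).
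\end{proof}

\subsection{Moduli spaces}

Let $\mathcal U\subset\mathbb P(\RR^{p+q})$ be the set of points with no zero coordinate. The space $\cM_{p,q}$ of isometry classes of Cahen-Wallach spaces of type $(p,q)$ is the quotient of $\mathcal U$ by the finite group of signed permutations of $\lambda$ and of $\mu$, see \cite[Subsection~2.1]{KO}. Let $\cM^0_{p,q}$ be the subset on which $\lambda$ and $\mu$ satisfy the trace condition. Let $\cM^c_{p,q}\subset\cM^0_{p,q}$ consist of the classes that have a compact quotient. Both sets are empty if $p=1$ or $q=1$.

\begin{theo}\label{moduli}
Let $p\ne1$ and $q\ge2$. Then $\cM^c_{p,q}$ is dense in $\cM^0_{p,q}$ if $q\le4$, and nowhere dense in $\cM^0_{p,q}$ if $q\ge5$. Moreover,
$$s(q)-1\ \le\ \dim\cM^0_{p,q}-\dim\overline{\cM^c_{p,q}}\ \le\ \lceil q/4\rceil-1.$$
The two bounds agree for $q\le8$.
\end{theo}
\begin{proof}
We may argue with the preimages in $\mathcal U$. The preimage of $\cM^0_{p,q}$ is the union of the finitely many sets $\mathcal U\cap\mathbb P(A\times B)$, where $A\subset\RR^p$ and $B\subset\RR^q$ are hyperplanes orthogonal to sign vectors. Here $A=0$ if $p=0$. There are only finitely many possibilities for $N_H(\mu)$. By Theorem~\ref{main}, the preimage of $\cM^c_{p,q}$ is therefore contained in a finite union of sets $\mathbb P(A\times B')$, where $B'\subset\RR^q$ has codimension at least $s(q)$. This gives the lower bound, and it shows that $\cM^c_{p,q}$ is nowhere dense for $q\ge5$.

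For the upper bound, partition $\{1,\dots,q\}$ into $\lceil q/4\rceil$ sets with two, three or four elements. Let $B'$ be the subspace on which the sum of the coordinates over each of these sets vanishes. By (K3), every $k\in B'\cap\ZZ^q$ without zero entries is admissible. Let $A=\{\lambda\mid\sum\lambda_j=0\}$. If $p\ge2$, we follow \cite[Cor.~5.10]{KO} and choose a totally real number field of degree $p$ with embeddings $\tau_1,\dots,\tau_p$. By Dirichlet's unit theorem, the vectors $\lambda=(\log|\tau_j(\nu)|)_j$, where $\nu$ runs through the units, form a lattice in $A$. The pairs $(\lambda,2\pi k)$ with $k\in B'\cap\ZZ^q$ thus form a lattice in $A\times B'$. This also holds for $p=0$, with $\lambda$ empty.

By (K4), each point of this lattice without zero coordinates defines an element of $\cM^c_{p,q}$. The lines through these points are dense in the non-empty open subset $\mathcal U\cap\mathbb P(A\times B')$ of $\mathbb P(A\times B')$. This proves the upper bound. If $q\le4$, then this subset maps onto $\cM^0_{p,q}$, which proves density.
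\end{proof}

\begin{re}
The second part of this proof shows that $s(q)$ in Theorem~\ref{main} cannot be replaced by any number larger than $\lceil q/4\rceil$. We do not know whether it can be replaced by $\lceil q/4\rceil$ for $q\ge9$. The constant $H(q)$ comes from a compactness argument, and our proof gives no numerical value for it.
\end{re}

\end{document}
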